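\documentclass[a4paper,twoside]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\renewcommand{\baselinestretch}{1.15}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\dxa}{\partial_x^\alpha}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lem]{Remark}

\begin{document}

\title{Green's Function of the Vlasov-Poisson-Fokker-Planck System:\\
A Short Proof of the Pointwise Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give a short, self-contained proof of Zhong's pointwise estimates for the
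Green's function of the three-dimensional Vlasov-Poisson-Fokker-Planck system
and for its solutions near a Maxwellian. A scalar Volterra equation shows that
the Fourier transform of the Green's function is an entire function divided by
$|\xi|^2$. One energy inequality and the three lines theorem bound this entire
function in a complex strip. The low and high frequency estimates then follow
from Cauchy's inequalities. The proof needs no spectral analysis of the
linearized system, and it gives the explicit decay $e^{-t/4}$ in all the
estimates.
\end{abstract}

\tableofcontents

\section{Introduction}

We consider one species of charged particles in a neutralizing background of
density $1$, subject to friction, to Brownian forcing and to its own electric
field. Its phase space density $F(t,x,v)$, $x,v\in\R^3$, and its potential
$\Phi(t,x)$ obey the Vlasov-Poisson-Fokker-Planck (VPFP) system
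\begin{equation}\label{vpfp}
\partial_tF+v\cdot\nabla_xF+\nabla_x\Phi\cdot\nabla_vF
=\nabla_v\cdot(\nabla_vF+vF),\qquad
\Delta_x\Phi=\int_{\R^3}F\,dv-1 .
\end{equation}
The Maxwellian $M(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$, with $\Phi=0$, is a steady
state.

Hwang and Jang \cite{HJ} proved by energy estimates that small smooth
perturbations of $M$ decay exponentially, and Li, Yang, Sun and Zhong
\cite{LYSZ} analyzed the spectrum of the linearized system. The pointwise theory
of kinetic Green's functions began with the work of Liu and Yu \cite{LY} on the
Boltzmann equation. It was carried over to the Fokker-Planck equation in
\cite{LWW} and to the Vlasov-Poisson-Boltzmann system in \cite{LYZ}. For
\eqref{vpfp}, the pointwise estimates of the Green's function and of the
nonlinear solution are due to Zhong \cite{Z}, whose proof is the only one we know
of. It combines spectral analysis, Picard iterations and energy estimates for the
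remainders, as does the recent work \cite{LQZ} on a related model.

The purpose of this paper is to prove the two theorems of \cite{Z} by a simpler
argument. We keep the notation of that paper where possible. In terms of
$f=(F-M)/\sqrt M$, the Cauchy problem for \eqref{vpfp} is
\begin{equation}\label{pert}
\partial_tf=Bf+H(f,f),\qquad f(0)=f_0,
\end{equation}
where
\begin{gather*}
B=L-v\cdot\nabla_x+V,\qquad L=\Delta_v-\frac{|v|^2}4+\frac32,\qquad
Vf=\nabla_x\Phi_f\cdot v\sqrt M,\\
H(f,g)=\nabla_x\Phi_f\cdot\Big(\frac v2g-\nabla_vg\Big),\qquad
\Phi_f=\Delta_x^{-1}(f,\sqrt M).
\end{gather*}
Here $(\cdot,\cdot)$ is the inner product of $L^2_v=L^2(\R^3_v;\CC)$. We write
$\|\cdot\|$ both for its norm and for the norm of operators on it.

The Hermite functions of degree $j$ are eigenfunctions of $L$ with eigenvalue
$-j$. Let $P_0$ and $P_m$ be the orthogonal projections onto the span of
$\sqrt M$ and onto the span of $v_1\sqrt M,v_2\sqrt M,v_3\sqrt M$. Put
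$P_1=I-P_0$ and $P_3=I-P_0-P_m$. Then
\begin{equation}\label{coer}
(Lg,g)\le-\|P_mg\|^2-2\|P_3g\|^2 .
\end{equation}
Note also that $V=v\cdot\nabla_x\Delta_x^{-1}P_0$ and
$\|Vf(x)\|=|\nabla_x\Phi_f(x)|$.

The Green's function $G(t,x)$ takes its values in the operators on $L^2_v$ and
solves $\partial_tG=BG$, $G(0,x)=\delta(x)I$. That is, its Fourier transform is
\begin{equation}\label{Ghat}
\hat G(t,\xi)=e^{tB(\xi)},\qquad B(\xi)=L-iv\cdot\xi+V(\xi),\qquad
V(\xi)=-\frac{iv\cdot\xi}{|\xi|^2}P_0\qquad(\xi\ne0).
\end{equation}
As in \cite{Z}, we solve \eqref{pert} in the integral form
\begin{equation}\label{mild}
f(t)=G(t)*f_0+\int_0^tG(t-s)*H(f,f)(s)\,ds,
\end{equation}
where $*$ is convolution in $x$.

\medskip\noindent\textbf{Notations:}
We put $\hat g(\xi)=\int e^{-ix\cdot\xi}g(x)\,dx$ and
\[
\jb x=(1+|x|^2)^{1/2},\qquad
\|g\|_{L^\infty_{v,\gamma}}=\sup_v\jb v^\gamma|g(v)|,\qquad
h(t)=\frac{\sqrt t}{1+\sqrt t}.
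\]
Complex frequencies are always written $\zeta=\xi+i\eta$ with $\xi,\eta\in\R^3$,
and $\zeta^2=\zeta_1^2+\zeta_2^2+\zeta_3^2$. For $\ell\in\{0,1\}$, the power
$P_1^\ell$ is $I$ or $P_1$. Given $R>0$, fix a smooth function $\chi_R$ equal to
$0$ for $|\xi|\le R$ and to $1$ for $|\xi|\ge2R$, and let $\chi_R(D)$ be the
Fourier multiplier in $x$ with this symbol. With $A=L-2-v\cdot\nabla_x$, the
singular kinetic waves of \cite{Z} are
\begin{equation}\label{Jk}
J_0(t)=e^{tA}\delta(x)I,\qquad
J_k(t)=\int_0^te^{(t-s)A}(2+V)J_{k-1}(s)\,ds\quad(k\ge1).
\end{equation}

\medskip
The first theorem describes the Green's function.

\begin{thm}\label{thmG}
Let $R>0$, and write $G=G_L+G_H$ with $G_L=(I-\chi_R(D))G$ and
$G_H=\chi_R(D)G$. For $\alpha\in\N^3$ and $n\ge0$ there is a constant $C$,
depending only on $\alpha$, $n$ and $\chi_R$, such that the following hold for
all $t>0$ and $x\in\R^3$.

(1) For $\ell=0,1$,
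\begin{align}
\|\dxa P_0G_L(t,x)\|&\le Ce^{-t/4}\jb x^{-n},\label{L0}\\
\|\dxa P_mG_L(t,x)P_1^\ell\|+\|\dxa VG_L(t,x)P_1^\ell\|
 &\le Ce^{-t/4}\jb x^{-2-\ell-|\alpha|},\label{Lm}\\
\|\dxa P_3G_L(t,x)P_1^\ell\|&\le Ce^{-t/4}\jb x^{-3-\ell-|\alpha|}.\label{L3}
\end{align}

(2) With $W_\alpha=\sum_{k=0}^{7+[3|\alpha|/2]}\chi_R(D)J_k$,
\begin{equation}\label{Hi}
\|\dxa(G_H-W_\alpha)(t,x)\|\le Ce^{-t/4}\jb x^{-n}.
\end{equation}
\end{thm}

The second theorem concerns the nonlinear problem. It requires no smoothness of
the data.

\begin{thm}\label{thmN}
There are $\delta_0,C>0$ with the following property. Let $\ell\in\{0,1\}$ and
$0<\delta\le\delta_0$. Suppose that
\[
\|f_0(x)\|_{L^\infty_{v,3}}\le\delta\jb x^{-4-\ell},
\]
and, if $\ell=1$, that $P_0f_0=0$. Then \eqref{pert} has a global solution such
that
\begin{align*}
\|P_0f(t,x)\|&\le C\delta e^{-t/4}\jb x^{-4-\ell},\\
\|P_mf(t,x)\|+|\nabla_x\Phi_f(t,x)|&\le C\delta e^{-t/4}\jb x^{-2-\ell},\\
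\|P_3f(t,x)\|&\le C\delta e^{-t/4}\jb x^{-3-\ell},\\
\|f(t,x)\|_{L^\infty_{v,3}}+h(t)\|\nabla_vf(t,x)\|_{L^\infty_{v,2}}
 &\le C\delta e^{-t/4}\jb x^{-2-\ell}.
\end{align*}
It is unique among the solutions that satisfy, on each bounded time interval,
these bounds with $\ell=0$ and some constant in place of $C\delta$.
\end{thm}

\begin{remark}
These statements contain Theorems 1.1 and 1.2 of \cite{Z} and are slightly
stronger. There, $R$ is small, and \eqref{Hi} and Theorem \ref{thmN} have
$e^{-\eta_0t}$ with an unspecified $\eta_0\in(0,1/4)$. Also, \eqref{L0} is
obtained there with $n=4+|\alpha|$, and with $n=5+|\alpha|$ for $P_0G_LP_1$.
The factor $v\cdot{}$ of $V$ in \eqref{Jk} is missing from the statement of
\cite[Theorem 1.1]{Z} by a misprint; it is present in the proof.
\end{remark}

Let us explain the method. Theorem \ref{thmG} rests on a single fact, Lemma
\ref{strip}:
\begin{quote}
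\emph{$P_0\hat G(t,\xi)$ and $|\xi|^2\hat G(t,\xi)$ are entire functions of
$\xi$, and they decay like $e^{-t/4}$ in a fixed complex strip.}
\end{quote}
They are entire because the Coulomb singularity cancels in the Volterra equation
for the density. That equation also gives the crude bound $e^{2t}$ for complex
frequencies. An energy inequality gives $e^{-t/3}$ for real frequencies, and the
three lines theorem interpolates between the two. The exponents in \eqref{Lm} and
\eqref{L3} are then read off from orders of vanishing at $\xi=0$. For \eqref{Hi},
we write the remainder as a convolution in time of $\hat G$ with several factors,
each of which gains $\jb\xi^{-2/3}$.

The proof in \cite{Z} starts from the spectral results of \cite{LYSZ},
diagonalizes a damped fluid system, constructs a macro-micro iteration at low
frequency, and estimates the $\xi$-derivatives of the iterates and remainders by
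four separate inductions \cite[Lemmas 3.2, 3.3, 3.6, 3.7]{Z}. None of these steps
is needed here, and no equation is differentiated in $\xi$. Beyond textbook
analysis, we use only the classical fundamental solution \eqref{kernel} of the
field-free equation.

The individual tools are known. Adding a cross term to the energy is the method
of Kawashima \cite{K} and of hypocoercivity \cite{Vi}. Duan and Strain \cite{DS}
applied it frequency by frequency in the presence of a Poisson field; for VPFP
see \cite{HJ,ADLT}. The reduction to the density goes back to Landau and, with
Fokker-Planck collisions, to Lenard and Bernstein \cite{LB}. Our Volterra
equation is the one used on the torus by Tristani \cite{T} and Bedrossian
\cite{B}, although we need no Penrose condition. The regularity at $\xi=0$ of its
collisionless analogue is used in \cite{BMM}. Regularization by iterated Duhamel
terms is the idea of \cite{LY,LWW}, and its formulation by convolution powers is
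as in \cite{GMM}. Our use of the three lines theorem is a Fourier counterpart of
the interpolation between temporal and spatial decay applied to the remainders in
\cite{Z}. The passage from Theorem \ref{thmG} to Theorem \ref{thmN} follows the
plan of \cite[Section 4]{Z}, with the kernel estimates reduced to one Gaussian
bound.

Section \ref{s2} proves the estimate in the strip. Theorem \ref{thmG} is deduced
from it in Section \ref{s3}, and Theorem \ref{thmN} is proved in Section
\ref{s4}.

\section{Fourier analysis}\label{s2}

Multiplication by $v\cdot\xi$ is $L$-bounded with relative bound zero, and
$V(\xi)$ is bounded. Hence $L-iv\cdot\xi$ and $B(\xi)$, with domain $D(L)$,
generate strongly continuous semigroups on $L^2_v$. Time integrals of operators
are taken in the strong sense. Results on scalar holomorphic functions apply to
an operator-valued function $U$ through its matrix elements $(Ug_1,g_2)$.

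We begin with real frequencies.

\begin{lem}\label{real}
For $\xi\in\R^3\setminus\{0\}$ and $t\ge0$,
\[
\|P_0\hat G(t,\xi)\|\le\sqrt3\,e^{-t/3},\qquad
\|\hat G(t,\xi)\|\le\sqrt3\,\frac{\jb\xi}{|\xi|}\,e^{-t/3}.
\]
\end{lem}

\begin{proof}
By density it suffices to estimate $g=\hat G(t,\xi)g_0$ for $g_0\in D(L)$. With
$\omega=\xi/|\xi|$, set
\[
a=-i\frac{\jb\xi}{|\xi|}(g,\sqrt M),\qquad
b=\big(g,(v\cdot\omega)\sqrt M\big),\qquad
q=\big(g,((v\cdot\omega)^2-1)\sqrt M\big).
\]
Then $|b|\le\|P_mg\|$ and $|q|\le\sqrt2\|P_3g\|$. Testing $g'=B(\xi)g$ against
$\sqrt M$, $(v\cdot\omega)\sqrt M$ and $g$ gives
\[
a'=-\jb\xi b,\qquad b'=\jb\xi a-b-i|\xi|q,\qquad
(\|g\|^2)'=2(Lg,g)+2\jb\xi^{-1}\re(a\bar b).
\]
Define
\[
\E_0=\|g\|^2+\jb\xi^{-2}|a|^2=|a|^2+\|P_mg\|^2+\|P_3g\|^2,\qquad
\E=\E_0-\jb\xi^{-1}\re(a\bar b).
\]
Then $\E_0'=2(Lg,g)$ and $\frac12\E_0\le\E\le\frac32\E_0$. By \eqref{coer},
\begin{align*}
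\E'&\le-2\|P_mg\|^2-4\|P_3g\|^2+|b|^2-|a|^2+\jb\xi^{-1}\re(a\bar b)+|a||q|\\
&\le-\E-3\|P_3g\|^2+\sqrt2\,|a|\,\|P_3g\|
\le-\E+\tfrac16|a|^2\le-\tfrac23\E .
\end{align*}
Therefore
$\E_0(t)\le3e^{-2t/3}\E_0(0)\le3e^{-2t/3}\jb\xi^2|\xi|^{-2}\|g_0\|^2$.
Both claims follow, since $\E_0$ dominates $\|g\|^2$ and
$|a|^2=\jb\xi^2|\xi|^{-2}\|P_0g\|^2$.
\end{proof}

We turn to the field-free semigroup $S(t,\xi)=e^{t(L-iv\cdot\xi)}$. Throughout the
paper,
\[
\tau=\tanh(t/2),\qquad\theta=t-2\tau .
\]
We have $e^{-t}=(1-\tau)/(1+\tau)$, $2\tau'=1-\tau^2$ and
$\theta'=\tau^2\ge2\tau^2\tau'$. In particular,
\begin{equation}\label{tau}
e^{-t}\le2\tau',\qquad\theta\ge\tfrac23\tau^3 .
\end{equation}
The Gaussian fundamental solution of the kinetic Fokker-Planck equation
(\cite{C}; see also \cite{WZ}) says, in our variables, that $S(t,\xi)$ has the
integral kernel
\begin{equation}\label{kernel}
S(t,\xi;v,u)=\frac{(1+\tau)^3}{(8\pi\tau)^{3/2}}
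\exp\Big(-\theta\xi^2-i\tau\xi\cdot(v+u)-\frac{|v-u|^2}{8\tau}
-\frac{\tau|v+u|^2}8\Big).
\end{equation}
This can also be checked by substitution: the right side solves
$\partial_tS=(L-iv\cdot\xi)S$ and tends to $\delta(v-u)$ as $t\to0$.

\begin{lem}\label{free}
The function $S(t,\cdot)$ extends to an entire function, and
\begin{equation}\label{Sb}
\|S(t,\zeta)\|\le8e^{t|\eta|^2-\theta|\xi|^2}.
\end{equation}
Moreover, for real $\xi\neq0$,
\begin{equation}\label{K}
P_0S(t,\xi)V(\xi)=-K(t,\xi)P_0,\qquad\text{where}\quad
K(t,\zeta)=(1-e^{-t})e^{-(t-1+e^{-t})\zeta^2}.
\end{equation}
\end{lem}

\begin{proof}
Replace $\xi$ by $\zeta$ in \eqref{kernel}. Since
$\eta\cdot(v+u)-|v+u|^2/8\le2|\eta|^2$ and $\theta+2\tau=t$,
\[
|S(t,\zeta;v,u)|\le8e^{t|\eta|^2-\theta|\xi|^2}\,
(8\pi\tau)^{-3/2}e^{-|v-u|^2/(8\tau)}.
\]
Young's inequality gives \eqref{Sb}, and dominated convergence gives holomorphy.

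Next, $\sqrt{M(v)M(u)}=(2\pi)^{-3/2}e^{-(|v+u|^2+|v-u|^2)/8}$. A Gaussian
integration in $v+u$ and $v-u$ yields
\[
\big(S(t,\xi)\sqrt M,\sqrt M\big)
=\exp\Big(-\Big(\theta+\frac{2\tau^2}{1+\tau}\Big)|\xi|^2\Big)
=e^{-(t-1+e^{-t})|\xi|^2}.
\]
As $LP_0=0$, we have $V(\xi)=|\xi|^{-2}(L-iv\cdot\xi)P_0$. Thus
$P_0SV=|\xi|^{-2}\partial_t(P_0SP_0)$, which is \eqref{K}.
\end{proof}

The factor $|\xi|^{-2}$ has cancelled in \eqref{K}. This leads to the main lemma.

\begin{lem}\label{strip}
The functions $\rho(t,\xi)=P_0\hat G(t,\xi)$ and $Y(t,\xi)=|\xi|^2\hat G(t,\xi)$
extend to entire functions of $\zeta$, which satisfy
\begin{align}
\rho(t,\zeta)&=P_0S(t,\zeta)-\int_0^tK(t-s,\zeta)\rho(s,\zeta)\,ds,\label{volt}\\
Y(t,\zeta)&=\zeta^2S(t,\zeta)
-i\int_0^tS(t-s,\zeta)(v\cdot\zeta)P_0\,\rho(s,\zeta)\,ds,\label{Y}
\end{align}
and
\begin{equation}\label{key}
\|\rho(t,\zeta)\|+\jb\xi^{-2}\|Y(t,\zeta)\|\le Ce^{-t/4}
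\qquad\text{for }|\eta|\le\tfrac1{28}.
\end{equation}
\end{lem}

\begin{proof}
For real $\xi\ne0$, Duhamel's formula reads
$\hat G(t)=S(t)+\int_0^tS(t-s)V(\xi)\rho(s)\,ds$. Applying $P_0$ and using
\eqref{K} gives \eqref{volt}. Multiplying by $|\xi|^2$ gives \eqref{Y}.

For any $\zeta\in\CC^3$ we have $|K(t,\zeta)|\le e^{t|\eta|^2}$. Hence
\eqref{volt} has a unique locally bounded solution, given by its Neumann series.
The $j$th term of this series is entire and, by \eqref{Sb}, has norm at most
$8e^{t|\eta|^2}t^j/j!$. This extends $\rho$, and then \eqref{Y} extends $Y$,
because $\|(v\cdot\zeta)P_0\|=|\zeta|$.

Let $U$ be either $\rho$ or $Y/(2+\zeta^2)$. For $|\eta|\le1$ we have
$|2+\zeta^2|\ge\jb\xi^2$, so the preceding bounds give $\|U\|\le Ce^{2t}$. For
$\eta=0$, Lemma \ref{real} gives $\|U\|\le Ce^{-t/3}$. Given $0<|\eta|\le1$,
apply the three lines theorem to $z\mapsto U(t,\xi+z\eta/|\eta|)$ on
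$0\le\operatorname{Im}z\le1$. At $z=i|\eta|$ it gives
\[
\|U(t,\xi+i\eta)\|\le C\exp\big(-\tfrac13(1-|\eta|)t+2|\eta|t\big).
\]
The exponent is at most $-t/4$ when $|\eta|\le1/28$.
\end{proof}

\section{Green's function}\label{s3}

We now deduce the two parts of Theorem \ref{thmG} from Lemma \ref{strip}.

\subsection{Low frequency part}

The following standard estimate converts an order of vanishing into spatial
decay.

\begin{lem}\label{symbol}
Let $U$ be an operator-valued entire function with $\|U\|\le1$ on the set
$\{|\xi|\le2R+1,\ |\eta|\le1/28\}$. Then, for every $n\geq0$,
\begin{equation}\label{sy1}
\Big\|\int e^{ix\cdot\xi}(1-\chi_R)U\,d\xi\Big\|\le C_n\jb x^{-n}.
\end{equation}
If all derivatives of $U$ of order less than $j$ vanish at $0$, then
\begin{equation}\label{sy2}
\Big\|\int e^{ix\cdot\xi}(1-\chi_R)\frac{U}{|\xi|^2}\,d\xi\Big\|
\le C_j\jb x^{-j-1}.
\end{equation}
The constants do not depend on $U$.
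\end{lem}

\begin{proof}
Cauchy's inequalities bound each derivative of $U$ on the real ball
$|\xi|\le2R$, so \eqref{sy1} follows by integration by parts. In the second case,
Taylor's formula shows that $\sigma=(1-\chi_R)|\xi|^{-2}U$ satisfies
$\|\partial^\beta\sigma\|\le C_\beta|\xi|^{j-2-|\beta|}$ for all $\beta$. In
particular $\sigma$ is integrable, which settles $|x|\le1$. For $|x|\ge1$ put
$\psi(\xi)=\chi_R(|x|\xi)$, so that
$|\partial^\beta\psi|\le C_\beta|\xi|^{-|\beta|}$, and choose an integer $N$ with
$2N>j+1$. The left side of \eqref{sy2} is at most
\begin{align*}
&\int\|(1-\psi)\sigma\|\,d\xi+|x|^{-2N}\int\|\Delta_\xi^N(\psi\sigma)\|\,d\xi\\
&\qquad\le C\int_0^{2R/|x|}r^j\,dr+C|x|^{-2N}\int_{R/|x|}^\infty r^{j-2N}\,dr
\le C|x|^{-j-1}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmG}(1)}]
The symbols to be estimated are
\[
P_0\hat G=\rho,\qquad V\hat G=\frac{U_1}{|\xi|^2},\qquad
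P_m\hat G=\frac{U_2}{|\xi|^2},\qquad
P_3\hat G=P_3e^{tL}+\frac{U_3}{|\xi|^2},
\]
where
\[
U_1=-i(v\cdot\zeta)P_0\rho,\qquad U_2=P_mY,\qquad U_3=P_3Y-\zeta^2P_3e^{tL}.
\]
By \eqref{key} and $\|P_3e^{tL}\|\le e^{-2t}$, the entire functions $\rho$,
$P_3e^{tL}$, $U_1$, $U_2$ and $U_3$ are bounded by $Ce^{-t/4}$ on the set in
Lemma \ref{symbol}.

It remains to find the orders of vanishing at $\zeta=0$, and for this $t$ may be
fixed. The operator $S(s,0)=e^{sL}$ commutes with all our projections. Since
$P_0P_1=0$, equation \eqref{volt} gives $\rho(s,0)P_1=0$. Also
$P_3(v\cdot\zeta)P_0=0$. Hence, as $\zeta\to0$,
\[
\rho(s,\zeta)P_1^\ell=O(|\zeta|^\ell),\qquad
P_3S(s,\zeta)(v\cdot\zeta)P_0=O(|\zeta|^2),
\]
uniformly for $0\le s\le t$ by Cauchy's inequalities. Inserting this into
\eqref{Y}, and using $\zeta^2(S(t,\zeta)-e^{tL})=O(|\zeta|^3)$, we get
\[
U_1P_1^\ell=O(|\zeta|^{1+\ell}),\qquad U_2P_1^\ell=O(|\zeta|^{1+\ell}),\qquad
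U_3P_1^\ell=O(|\zeta|^{2+\ell}).
\]
The derivative $\dxa$ multiplies each symbol by $(i\zeta)^\alpha$, which raises
these orders by $|\alpha|$. Now \eqref{sy1}, applied to the terms $\rho$ and
$P_3e^{tL}$, and \eqref{sy2}, applied to the terms $U_iP_1^\ell$, give
\eqref{L0}--\eqref{L3}.
\end{proof}

\subsection{High frequency part}

\begin{proof}[\textbf{Proof of Theorem \ref{thmG}(2)}]
Let $\star$ denote convolution in time over $[0,t]$. Put
\[
\Lambda(t,\xi)=(2+V(\xi))\hat J_0(t,\xi)=e^{-2t}(2+V(\xi))S(t,\xi).
\]
Definition \eqref{Jk} says that $\hat J_j=\hat J_0\star\Lambda^{\star j}$. Since
$B=A+2+V$, Duhamel's formula gives $\hat G=\hat J_0+\hat G\star\Lambda$.
Substituting this identity into itself, we obtain
\begin{equation}\label{dyson}
r_k:=\hat G-\sum_{j=0}^k\hat J_j=\hat G\star\Lambda^{\star(k+1)}.
\end{equation}

On the set $\Omega=\{|\xi|>R/2,\ |\eta|<\min(R/4,1/28)\}$ we have
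$|\zeta^2|\ge\frac34|\xi|^2$. Thus $V=-i(v\cdot\zeta)P_0/\zeta^2$ and
$\hat G=Y/\zeta^2$ are holomorphic on $\Omega$, with $\|V\|\le C$ and, by
\eqref{key}, $\|\hat G\|\le Ce^{-t/4}$. By \eqref{Sb} and \eqref{tau},
\[
\int_0^\infty e^{t/4}\|\Lambda(t,\zeta)\|\,dt
\le C\int_0^\infty e^{-t-\theta|\xi|^2}dt
\le C\int_0^1e^{-\frac23\tau^3|\xi|^2}d\tau\le C\jb\xi^{-2/3}
\qquad(\zeta\in\Omega).
\]
So the right side of \eqref{dyson} is holomorphic on $\Omega$, with norm at most
$Ce^{-t/4}\jb\xi^{-2(k+1)/3}$. Every real $\xi$ with $|\xi|\ge R$ is the center
of a polydisc of fixed radius contained in $\Omega$. Cauchy's inequalities
therefore give, for all $\beta$,
\[
\big\|\partial_\xi^\beta\big(\xi^\alpha\chi_R(\xi)r_k(t,\xi)\big)\big\|
\le Ce^{-t/4}\jb\xi^{|\alpha|-2(k+1)/3}.
\]
The right side is integrable over $\R^3$ whenever $k>(7+3|\alpha|)/2$, and in
particular for $k=7+[3|\alpha|/2]$. For this $k$, Fourier inversion yields
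$\|x^\beta\dxa(G_H-W_\alpha)(t,x)\|\le Ce^{-t/4}$ for every $\beta$, which is
\eqref{Hi}.
\end{proof}

\section{The nonlinear system}\label{s4}

We first turn Theorem \ref{thmG} into weighted bounds for the linear flow, and
then solve \eqref{mild} by contraction. Fix $R=1$. For $n,\gamma\ge0$ and
$g=g(x,v)$, define the (essential) suprema
\[
\|g\|_n=\sup_x\jb x^n\|g(x)\|,\qquad
\|g\|_{n,\gamma}=\sup_{x,v}\jb x^n\jb v^\gamma|g(x,v)|.
\]
Then $\|g\|_n\le C\|g\|_{n,2}$ and $\|Vg\|_{n,\gamma}\le C\|Vg\|_n$.

\begin{lem}\label{gauss}
For $n,\gamma\ge0$ and $t>0$,
\begin{align}
\|e^{tA}g\|_{n,\gamma}
+h(t)\big(\|e^{tA}g\|_{n,\gamma+1}+\|\nabla_ve^{tA}g\|_{n,\gamma}\big)
&\le Ce^{-t}\|g\|_{n,\gamma},\label{A1}\\
\|e^{tA}g\|_{n,0}&\le Ch(t)^{-3/2}e^{-t}\|g\|_n.\label{A2}
\end{align}
\end{lem}

\begin{proof}
Inverting the Fourier transform in \eqref{kernel}, we have
\[
e^{tA}g(x,v)=e^{-2t}\iint\Gamma(t,y,v,u)\,g(x-y,u)\,dy\,du,
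\]
where
\[
\Gamma=\frac{(1+\tau)^3}{(32\pi^2\theta\tau)^{3/2}}\,e^{-\Theta},\qquad
\Theta=\frac{|y-\tau(v+u)|^2}{4\theta}+\frac{|v-u|^2}{8\tau}
+\frac{\tau|v+u|^2}8.
\]
From $2v=(v+u)+(v-u)$, $\tau\le1$ and $\tau^3\le\frac32\theta$ we get
\[
\frac{|y-2\tau v|^2}\theta+\frac{|v-u|^2}\tau+\tau|v|^2
+\tau|\nabla_v\Theta|^2\le C\Theta .
\]
In particular $|y|^2\le Ct\Theta$ and $|v-u|^2\le C\Theta$. Powers of $\Theta$
are absorbed by $e^{-\Theta/2}$, so for some $c>0$,
\begin{multline*}
\jb y^n\jb{v-u}^\gamma
\big(\Gamma+\sqrt\tau\jb v\Gamma+\sqrt\tau|\nabla_v\Gamma|\big)\\
\le C(1+t)^{n/2}\big[\theta^{-3/2}e^{-c|y-2\tau v|^2/\theta}\big]
\big[\tau^{-3/2}e^{-c|v-u|^2/\tau}\big].
\end{multline*}
The first bracket does not depend on $u$ and has norm $C$ in $L^1_y$. The second
has norm $C$ in $L^1_u$ and norm $C\tau^{-3/4}$ in $L^2_u$. Moreover,
$\jb x\le2\jb y\jb{x-y}$, $\jb v\le2\jb{v-u}\jb u$, and $\sqrt\tau$ is comparable
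to $h(t)$. Integration now gives \eqref{A1}, and the Cauchy-Schwarz inequality in
$u$ gives \eqref{A2}.
\end{proof}

For $\ell\in\{0,1\}$, we collect the $L^2_v$ quantities of Theorem \ref{thmN} in
the norm
\[
[f]_\ell=\|P_0f\|_{4+\ell}+\|P_mf\|_{2+\ell}+\|Vf\|_{2+\ell}+\|P_3f\|_{3+\ell}.
\]

\begin{lem}\label{linear}
Let $\ell\in\{0,1\}$, $g=P_1^\ell g$ and $f(t)=G(t)*g$. Then
\begin{align}
[f(t)]_\ell+h(t)\big(\|f(t)\|_{2+\ell,3}+\|\nabla_vf(t)\|_{2+\ell,2}\big)
&\le Ce^{-t/4}\|g\|_{4+\ell,2},\label{G1}\\
\|f(t)\|_{2+\ell,3}&\le Ce^{-t/4}\|g\|_{4+\ell,3}.\label{G2}
\end{align}
\end{lem}

\begin{proof}
Let $n=4+\ell$ and normalize $\|g\|_{n,2}=1$. For $0\le p\le n$,
\begin{equation}\label{conv}
\int\jb{x-y}^{-p}\jb y^{-n}\,dy\le C\jb x^{-p}.
\end{equation}
Indeed, $\jb x^p\le C(\jb{x-y}^p+\jb y^p)$,
$\jb{x-y}^{-p}\jb y^{p-n}\le\jb{x-y}^{-n}+\jb y^{-n}$, and $n>3$. Theorem
\ref{thmG} and \eqref{conv} give
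\[
[G_L(t)*g]_\ell+\|(G_H-W_0)(t)*g\|_n\le Ce^{-t/4}.
\]

On frequencies $|\xi|\ge R$, the operator $V$ agrees with $V_H=\chi_R(2D)V$. Let
$\kappa$ be the kernel of $\chi_R(2D)\nabla_x\Delta_x^{-1}$. It differs from
$x/(4\pi|x|^3)$ by a bounded function. Also $x^\beta\kappa$ is bounded for
$|\beta|\ge3$, because the corresponding derivatives of the symbol are
integrable. Hence $\jb x^n\kappa\in L^1$, and $\|V_Hw\|_{n,2}\le C\|w\|_n$ for all
$w$. The operator $\chi_R(D)$ is bounded for $\|\cdot\|_{n,2}$, since
$I-\chi_R(D)$ has a Schwartz kernel. The functions $w_k(t)=\chi_R(D)J_k(t)*g$
satisfy
\[
w_0(t)=e^{tA}\chi_R(D)g,\qquad
w_k(t)=\int_0^te^{(t-s)A}(2+V_H)w_{k-1}(s)\,ds,
\]
so \eqref{A1} gives $\|w_k(t)\|_{n,2}\le C_kt^ke^{-t}$. It follows that
$\|G_H(t)*g\|_n\le Ce^{-t/4}$, and then that $VG_H(t)*g=V_HG_H(t)*g$ obeys the
same bound. Altogether, $[f(t)]_\ell\le Ce^{-t/4}$.

For the bounds that are pointwise in $v$, write
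\[
f(t)=e^{tA}g+Z(t),\qquad Z(t)=\int_0^te^{(t-s)A}(2f+Vf)(s)\,ds .
\]
We have just shown that $\|f\|_{2+\ell}+\|Vf\|_{2+\ell,2}\le Ce^{-t/4}$. Since
$h^{-3/2}$ is integrable at $0$, \eqref{A2} gives
$\|Z\|_{2+\ell,0}\le Ce^{-t/4}$. Suppose that
$\|Z\|_{2+\ell,\gamma}\le Ce^{-t/4}$ for some $\gamma\le2$. Then $f$ satisfies the
same bound by \eqref{A1}, and a second use of \eqref{A1} gives
\[
\|Z(t)\|_{2+\ell,\gamma+1}+\|\nabla_vZ(t)\|_{2+\ell,\gamma}\le Ce^{-t/4}.
\]
We take $\gamma=0,1,2$ in turn. Adding the bounds \eqref{A1} for $e^{tA}g$, we
obtain \eqref{G1} and \eqref{G2}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmN}}]
Let $X_\ell$ be the Banach space of measurable functions $f(t,x,v)$ with finite
norm
\[
\|f\|_{X_\ell}=\sup_{t>0}e^{t/4}\big([f(t)]_\ell+\|f(t)\|_{2+\ell,3}
+h(t)\|\nabla_vf(t)\|_{2+\ell,2}\big).
\]
By Lemma \ref{linear}, $\|G*f_0\|_{X_\ell}\le C_1\delta$. For $f,g\in X_\ell$, an
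integration by parts in $v$ shows that $P_0H(f,g)=0$. Since
$2(2+\ell)\ge4+\ell$, we also have
\[
\|H(f,g)(s)\|_{4+\ell,2}\le Ch(s)^{-1}e^{-s/2}\|f\|_{X_\ell}\|g\|_{X_\ell}.
\]
Thus, by \eqref{G1}, the bilinear map $\T(f,g)(t)=\int_0^tG(t-s)*H(f,g)(s)\,ds$
satisfies
\[
\|\T(f,g)\|_{X_\ell}\le C\|f\|_{X_\ell}\|g\|_{X_\ell}\,
\sup_{t>0}\int_0^t\frac{e^{-s/4}\,ds}{h(t-s)h(s)}
\le C_2\|f\|_{X_\ell}\|g\|_{X_\ell}.
\]
The supremum is finite because $1/h(s)=1+s^{-1/2}$. If $4C_1C_2\delta_0<1$, the
map $f\mapsto G*f_0+\T(f,f)$ is a contraction of the closed ball of radius
$2C_1\delta$ in $X_\ell$. Its fixed point solves \eqref{mild} and satisfies all
the stated estimates.

For uniqueness, let $f$ and $\tilde f$ be two solutions in the stated class, and
fix a bounded time interval. Their difference satisfies
$w=\T(w,f)+\T(\tilde f,w)$, and
\[
d(t)=[w(t)]_0+h(t)\big(\|w(t)\|_{2,3}+\|\nabla_vw(t)\|_{2,2}\big)
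\]
is bounded. We have $\|(H(w,f)+H(\tilde f,w))(s)\|_{4,2}\le Cd(s)/h(s)$. By
\eqref{G1} and $h(t-s)\le h(t)\le h(t-s)+h(s)$,
\[
d(t)\le C\int_0^t\frac{h(t)\,d(s)}{h(t-s)h(s)}\,ds
\le C\int_0^t\Big(\frac1{h(s)}+\frac1{h(t-s)}\Big)d(s)\,ds .
\]
The last kernel has integral $O(\sqrt\varepsilon)$ over any subinterval of
$[0,t]$ of length $\varepsilon\le1$. Hence $d$ vanishes on successive intervals
of a fixed small length, and $f=\tilde f$.
\end{proof}

\end{document}
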